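# Extensivity of Spectral Statistics in the Lowest Landau Band

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove three estimates for the spectrum at the center of the lowest Landau band with smooth disorder. None of them uses a localization or scaling assumption. First, once the width of an energy window is large compared with $1/L$, minus the logarithm of the probability that it is empty grows at most in proportion to the area $L^2$. Second, in the same regime the smoothed number variance is proportional to the area, up to errors smaller than any power. Third, a window containing $\bar N$ levels on average is empty with probability between $\exp(-CL\sqrt{\bar N}\ln L)$ and $2\exp(-c\bar N)$. It follows that, for any localization length exponent $\nu>1$, a spacing tail $\exp(-As^{1+\alpha})$ valid throughout the critical energy range must have $\alpha=0$, and a law $\Sigma^2\propto\bar N^\gamma$ must have $\gamma=1$. This excludes $\alpha=1-\gamma=1/2\nu$, as well as the exponent $\gamma_1=1.38$. A term $\bar N^{1-1/2\nu}$ cannot survive even as a correction to the smoothed variance.

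## 1. Introduction

The levels of a disordered metal follow Wigner–Dyson statistics, and those of an insulator are Poissonian. A third type of statistics occurs where the localization length, $\xi\propto|E-E_c|^{-\nu}$, exceeds the system size $L$. In two dimensions this critical range contains about $L^{2-1/\nu}$ levels. For the spacings distribution and the number variance inside it, Refs. 1 and 2 predicted

$$P(s)\propto\exp(-As^{1+\alpha}),\qquad \Sigma^2(\bar N)\propto\bar N^{\gamma},\qquad \alpha=1-\gamma=\frac1{2\nu}. \tag{1}$$

Feingold, Avishai and Berkovits [3] tested Eq. (1) in the lowest Landau band, using $\nu=7/3$. They found $\alpha\simeq0.30$ and $\gamma\simeq0.77$, and concluded that it holds within their accuracy. For $\bar N>60$ they also found an unexplained exponent $\gamma_1\simeq1.38$, and asked how it depends on the system size.

The competing proposal [4], $\alpha=0$ and $\gamma=1$, has since become the accepted one. The linear term in $\Sigma^2$ was obtained from sigma-model and scaling arguments [5,6]. It was measured in the network model of the Hall transition, with slope $0.124\pm0.006$ [7]. The exponential tail is supported by numerics [8]. The exponent $1-1/2\nu$ was nevertheless retained in Ref. 5, as a tail $s^{-2+\gamma}$ of the two-level correlation function, which adds a correction $\bar N^\gamma$ to the variance.

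To our knowledge none of these statements has been proved. Rigorous work gives an upper bound on the density of states [9], dynamical delocalization [10] and, for random Schrödinger operators, large deviation bounds at fixed energy [11]. It does not reach the statistics of the shrinking windows in Eq. (1).

In this paper we obtain such results for the model of Ref. 3. An energy resolution $\theta$ probes distances of order at most $1/\theta$. If $\nu>1$, the critical range contains windows with

$$L^{-1}\ll\theta\ll L^{-1/\nu}, \tag{2}$$

which are both critical and local. Numerically, $\nu\simeq2.5$–$2.6$ [12]. Locality alone does not control the probability of a gap, because cutting or joining samples creates levels inside it. We overcome this with a gluing construction that has no boundary cost.

Theorems 1–3 below are unconditional. The corollaries assume that some asymptotic law holds across the critical range, as in Eq. (1), and they determine which laws are possible.

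## 2. Results

We measure lengths in units of the impurity lattice constant. The flux density $b=1/2\pi l_B^2$ is rational, as periodic boundary conditions require. Fix an integer $q$ with $bq^2\in\mathbb Z$. All system sizes are sufficiently large multiples of $q$. On the torus of side $L$ the Hamiltonian is the $K\times K$ matrix

$$H_L=\Pi V\Pi,\qquad V=\sum_j v_ju_j,\qquad K=bL^2. \tag{3}$$

Here $\Pi$ projects on the lowest Landau level, $u_j$ is the periodized Gaussian $u_0e^{-|x-j|^2/2\sigma^2}$ at the lattice site $j$, and the $v_j$ are independent and uniform on $[-1,1]$. We choose the energy unit so that

$$0<u_*\le T(x):=\sum_ju_j(x)\le1 .$$

The constants $c,C$ depend only on $b,q,\sigma$ and may change from line to line. In the corollaries they may also depend on the hypotheses.

Functions on the torus are functions on the plane that are invariant under magnetic translations by $L\mathbb Z^2$. The planar kernel has modulus $b\,e^{-|x-y|^2/4l_B^2}$, and the torus kernel is its sum over images. With $d$ the distance on the torus,

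$$|\Pi(x,y)|\le Ce^{-c\,d(x,y)^2},\qquad \Pi(x,x)\ge c . \tag{4}$$

Let $N(I)$ be the number of levels in the interval $I$, with mean $\bar N$ and variance $\Sigma^2$. As in Eq. (5) of Ref. 3, we describe large spacings by the hole probability

$$p_L(\theta)=\mathrm{Prob}\{N([-\theta,\theta])=0\}.$$

We need two preliminary estimates. The first is a Wegner estimate, proved by the method of Ref. 9.

**Lemma 1.** *Let the $v_j$, $j\in J$, be random and the others fixed. Put $U=\sum_{j\in J}u_j$. Suppose that, in every realization, each normalized eigenvector with energy in $I$ satisfies $\langle\psi,U\psi\rangle\ge c_0$. Then $\mathbb E N(I)\le Cc_0^{-2}|I||J|$.*

*Proof.* Let $Q$ be the spectral projection on $I$. Since $\|\Pi U\psi\|\ge c_0$,

$$c_0^2N(I)\le \mathrm{Tr}\,(QU\Pi U)=\sum_{i,j\in J}\mathrm{Tr}\,\big(Q\sqrt{u_i}\,K_{ij}\sqrt{u_j}\big),\qquad K_{ij}=\sqrt{u_i}\,\Pi\sqrt{u_j}.$$

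Factor $K_{ij}=(\sqrt{u_i}\,\Pi e^{d(\cdot,i)})(e^{-d(\cdot,i)}\Pi\sqrt{u_j})$. By Eq. (4), the Hilbert–Schmidt norms of the factors are at most $C$ and $Ce^{-d(i,j)}$. Thus $\|K_{ij}\|_1\le Ce^{-d(i,j)}$.

Spectral averaging [9] over the single variable $v_i$ gives $\mathbb E\langle a,\sqrt{u_i}\,Q\sqrt{u_i}\,a\rangle\le C|I|\,\|a\|^2$ for any fixed $a$. Insert the singular value decomposition of $K_{ij}$ and use the Schwarz inequality. The $(i,j)$ term then has mean at most $C|I|e^{-d(i,j)}$, and summation proves the claim. ∎

The second estimate identifies $\bar N$ with $|I|L^2$, up to constants. It combines the idea behind lower bounds on the density of states [13] with a differential inequality of the Russo type.

**Lemma 2.** *We have $p_L(\theta)\le2e^{-c\theta L^2}$. If $I\subset[-u_*/16,u_*/16]$ and $|I|\ge C/L^2$, then $c|I|L^2\le\bar N(I)\le C|I|L^2$.*

*Proof.* Fix $|E|\le u_*/16$, and let $g(v)$ be the distance from $E$ to the spectrum. For a site $i$ and a large constant $r$, define

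$$\tau_j=0.9\min\big(1,e^{r-d(i,j)}\big),\qquad v_j^\pm(t)=v_j+t\tau_j(\pm1-v_j),\qquad 0\le t\le1 .$$

We claim that $g$ vanishes somewhere on one of the two paths $v^\pm(t)$.

The end potentials are $V_0\pm w$, where $w=\sum\tau_ju_j$ and $V_0=\sum(1-\tau_j)v_ju_j$. Let $\phi$ be the normalized function $\Pi(\cdot,i)$. For $d(x,i)\le r/2$, up to errors that vanish as $r\to\infty$, we have $w=0.9\,T$ and $|V_0-E|\le0.2\,T$. Everywhere, $w\ge ce^{-d(x,i)}$, while $\phi$ has Gaussian decay. Hence, for a fixed large $r$ and every $v$,

$$\int\frac{(V_0-E)^2}{w}|\phi|^2<\int w|\phi|^2 .$$

Put $M=\Pi w\Pi>0$ and $H_0=\Pi V_0\Pi$. Since $\|M^{-1/2}\Pi\sqrt w\|=1$, we obtain $\|M^{-1/2}(H_0-E)\phi\|<\|M^{1/2}\phi\|$. Thus $M^{-1/2}(H_0-E)M^{-1/2}$ has an eigenvalue in $(-1,1)$, so $E$ is a level of $H_0+tM$ for some $|t|<1$. The ordered level in question lies below $E$ for $H_0-M$ and above $E$ for $H_0+M$. The claim follows by continuity.

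Let $h(g)=e^{\beta g}-1$. The claim gives

$$h(g(v))\le2\sum_\pm\int_0^1\sum_j\tau_j\,\big[h'(g)\,|\partial_jg|\big]\big(v^\pm(t)\big)\,dt$$

for almost every $v$. The law of $v^\pm(t)$ has density at most $\prod_j(1-\tau_j)^{-1}\le C$ relative to that of $v$. Also $\sum_j|\partial_jg|\le1$ almost everywhere, since $g$ is 1-Lipschitz for the maximum norm. Averaging and summing over $i$ gives $L^2\,\mathbb Eh(g)\le C_0\,\mathbb Eh'(g)$.

For $\beta=L^2/2C_0$ this reads $\mathbb Ee^{\beta g}\le2$, which proves the bound on $p_L$. It also shows that an interval of length $C/L^2$ contains a level with probability at least $1/2$. Subdividing $I$ gives the lower bound on $\bar N$. The upper bound is Lemma 1 with all sites in $J$. ∎

We can now compare hole probabilities at different sizes.

**Theorem 1.** *There is a constant $C_*$ such that, for every even size $R$, every integer $n\ge1$ and every $\theta>C_*/R$,*

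$$p_{nR}(\theta-C_*/R)\ \ge\ p_R(\theta)^{4n^2}. \tag{5}$$

*Proof.* We may assume $\theta<1$, since $\|H_R\|\le1$. Divide the torus of side $L=nR$ into $2n\times2n$ tiles of side $R/2$. Each of its $4n^2$ arrays of $2\times2$ adjacent tiles, repeated periodically, defines a sample of side $R$. Call the array *good* if that sample has no level in $[-\theta,\theta]$.

*Step 1: all arrays are good with probability at least $p_R(\theta)^{4n^2}$.* Let $G\ge0$ be a bounded function on a product of two probability spaces. For independent $x_i,y_i$, $i\in\mathbb Z_n$, regarding $G$ as an integral operator gives

$$\mathbb E\prod_{i}G(x_i,y_i)\,G(x_{i+1},y_i)=\mathrm{Tr}\,(GG^*)^n\ge\|G\|^{2n}\ge(\mathbb EG)^{2n}. \tag{6}$$

This is Sidorenko's inequality for even cycles. We apply it once in each direction, in the manner of chessboard estimates [14].

Each array contains one tile from each of the four parity classes. Its goodness is always the same function of these four tiles, with mean $p_R(\theta)$. First consider two adjacent rows, and let $x_i,y_i$ be their even and odd columns. By Eq. (6), all $2n$ arrays in these rows are good with probability at least $p_R(\theta)^{2n}$. Now let $G$ be the indicator of that event, and let $x_i,y_i$ be entire even and odd rows. A second use of Eq. (6) proves Step 1.

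*Step 2: if all arrays are good, the large sample has a gap.* Work on all square integrable functions, with $A=\Pi V\Pi+1-\Pi$. The spectrum of $A$ consists of the levels and the point $1$, and $A-1$ has a kernel with Gaussian decay.

Choose a partition $\sum_k\chi_k^2=1$ with $|\nabla\chi_k|\le C/R$, where $\chi_k$ is supported in the square of half-side $3R/8$ concentric with array $k$. Then $\sum_k|\chi_k(x)-\chi_k(y)|^2\le Cd(x,y)^2/R^2$. If $A\psi=\mu\psi$ and $\|\psi\|=1$, the Minkowski inequality and the Schur test applied to $[A,\chi_k]$ give

$$\Big(\sum_k\|A\chi_k\psi\|^2\Big)^{1/2}\le|\mu|+C/R . \tag{7}$$

Regard $\phi=\chi_k\psi$ as a function on the plane supported in a single square. Extend it by magnetic translations to a function $\phi'$ on the small torus, so that $\|\phi'\|=\|\phi\|$. Let $A'$ be the operator of the small sample.

On the concentric square of half-side $7R/16$, the two potentials differ by $O(e^{-cR^2})$. Outside that square, the planar function $\Pi\phi$ has norm $O(e^{-cR^2})\|\phi\|$. The planar functions $A\phi$ and $A'\phi$ therefore agree to this accuracy. Both have Gaussian tails of the same order outside the array, so periodizing them changes their norms only by that order. Since the array is good,

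$$\theta\|\phi\|\le\|A'\phi'\|\le\|A\chi_k\psi\|+Ce^{-cR^2}\|\phi\| .$$

Summing in squares over $k$ and using Eq. (7) gives $|\mu|\ge\theta-C/R$. Take $C_*>C$. ∎

Fix any $\nu>1$, and call an interval *critical* if it lies in $[-L^{-1/\nu},L^{-1/\nu}]$. This is the only role of $\nu$ in what follows.

**Corollary 1.**

*(a) If $-\ln p_L=\bar N^{1+\alpha+o(1)}$ as $L\to\infty$, uniformly over critical windows $[-\theta,\theta]$ with $\bar N\ge L$, then $\alpha=0$.*

*(b) Suppose only that one-parameter scaling holds: for some nondecreasing $F$,*

$$cF(\theta L^2)\le-\ln p_L(\theta)\le CF(\theta L^2)$$

*for all critical windows with $\theta L^2\ge s_0$. Then, for large $s$,*

$$cs\le F(s)\le s(\ln s)^{C}. \tag{8}$$

*Proof.* Lemma 2 gives $\alpha\ge0$ and the lower bound in Eq. (8).

For (a), fix $1<a<a'<\nu$. As $\theta\to0$, choose an even $R$ and $L=nR$ with

$$R\sim\theta^{-a},\qquad L\sim\theta^{-a'}. \tag{9}$$

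At both sizes the windows of half-width $\theta$ and $\theta/2$ are critical, and $\bar N$ is much larger than the size. Since $\theta R\to\infty$, Eq. (5) gives

$$(\theta L^2)^{1+\alpha+o(1)}\le4n^2(\theta R^2)^{1+\alpha+o(1)} .$$

As $n$ is a positive power of $1/\theta$, this forces $\alpha\le0$.

For (b), take $s$ large, an even size $R$ between $s/4C_*$ and $s/2C_*$, and $\theta=s/R^2$. Then $\theta\asymp1/s$ and $\theta R\ge2C_*$. The window is still critical at size $nR$ for $n\le s^{(\nu-1)/2}+1$. For these $n$, Eq. (5) gives $F(n^2s/2)\le Cn^2F(s)$. Taking $n=\lceil\sqrt{2t/s}\,\rceil$, we obtain

$$F(t)/t\le C\,F(s)/s\qquad(s\le t\le s^\nu/2).$$

Any large $t$ is reached from a fixed starting point in $O(\ln\ln t)$ such steps. ∎

Thus one-parameter scaling by itself implies a simple exponential tail, up to logarithms. There is also an explicit lower bound on $p_L$ that involves no hypothesis at all.

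**Theorem 2.** *There is $\theta_0>0$ such that, for $L^{-2}\le\theta\le\theta_0$,*

$$p_L(\theta)\ge\exp\big(-CL^2\sqrt\theta\,\ln(1/\theta)\big). \tag{10}$$

*Proof.* We separate the sample into blocks by potential walls. Similar barriers are used in localization proofs [15]. Put $\ell=c_1\theta^{-1/2}$ and $W=C_1\ln(1/\theta)$, with $c_1$ small and $C_1$ large. Divide the torus by a grid $\Gamma$ into rectangles $B$ with sides between $\ell/2$ and $\ell$.

Call the sites within $3W$ of $\Gamma$ *wall sites*, and the others *free*. Condition on values $v_j\ge1/2$ at all wall sites. This event has probability at least $\exp(-CL^2W/\ell)$. Let $V_B$ be obtained from $V$ by setting $v_j=1$ at the free sites outside $B$, and put $H_B=\Pi V_B\Pi$. The $H_B$ are conditionally independent.

*Step 1: the blocks are gapped with controlled probability.* Let $U_B$ be the sum of $u_j$ over the free sites of $B$. Then $V_B\ge u_*/2-3U_B/2$. An eigenvector of $H_B$ with energy in $[-2\theta,2\theta]$ therefore has $\langle\psi,U_B\psi\rangle\ge u_*/4$. By Lemma 1, such a level exists with probability at most $C\theta\ell^2\le1/2$. With conditional probability at least $2^{-4L^2/\ell^2}$, no $H_B$ has one.

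*Step 2: eigenvectors decay inside the walls.* Suppose that $H_L\psi=\lambda\psi$, with $|\lambda|\le\theta$ and $\|\psi\|=1$. Put $m=1-(V-\lambda)/2$, so that $\psi=\Pi m\psi$. We have $0\le m\le2$ everywhere, and $m\le1-u_*/8$ within $2W$ of $\Gamma$.

Let $\omega(x)=\kappa\,(2W-d(x,\Gamma))_+$ with $\kappa\le1$. Eq. (4) and the Schur test give $\|e^\omega\Pi e^{-\omega}\|\le1+C\kappa$. Hence

$$\|e^\omega\psi\|\le(1+C\kappa)\big[(1-u_*/8)\|e^\omega\psi\|+2\big].$$

For a fixed small $\kappa$ this implies $\|e^\omega\psi\|\le C$.

*Step 3: a level of $H_L$ produces a level of a block.* If $x$ and $y$ lie in different rectangles, then $\omega(y)\ge\kappa(2W-d(x,y))$. For any function $\zeta$ we thus have

$$\sum_B\big|[\Pi,1_B]\zeta(x)\big|\le2e^{-2\kappa W}\int|\Pi(x,y)|\,e^{\kappa d(x,y)}e^{\omega(y)}|\zeta(y)|\,dy ,$$

and so $\sum_B\|[\Pi,1_B]\zeta\|^2\le Ce^{-4\kappa W}\|e^\omega\zeta\|^2$.

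Set $\phi_B=\Pi1_B\psi=1_B\psi+[\Pi,1_B]\psi$. Then $\sum_B\|\phi_B\|^2\ge1/2$. Using $\Pi(V-\lambda)\psi=0$,

$$(H_B-\lambda)\phi_B=\Pi(V_B-\lambda)[\Pi,1_B]\psi+[\Pi,1_B](V-\lambda)\psi+\Pi(V_B-V)1_B\psi .$$

On $B$ we have $|V_B-V|\le Ce^{-cW^2}$. It follows that $\sum_B\|(H_B-\lambda)\phi_B\|^2\le Ce^{-4\kappa W}\le\theta^2/2$. Some $H_B$ therefore has a level within $\theta$ of $\lambda$.

On the event of Step 1 this is impossible, so $H_L$ has no level in $[-\theta,\theta]$. Multiplying the two probabilities gives Eq. (10). ∎

Together with Lemma 2, for $C/L^2\le\theta\le\theta_0$ this reads

$$\exp\big(-CL\sqrt{\bar N}\ln L\big)\le p_L\le2\exp(-c\bar N). \tag{11}$$

For $\nu=7/3$, Eq. (1) has $\alpha=3/14$. It violates Eq. (11) once $\bar N\gg(L\ln L)^{7/5}$, although the critical range contains about $L^{11/7}$ levels.

Next we consider the number variance. Say that a real smooth function $f$, supported in $[-2,2]$, has *resolution* $\eta\le1$ if $|f^{(k)}|\le B_k\eta^{-k}$ for all $k\ge0$, with fixed constants $B_k$. Let $S_L=\mathrm{Tr}f(H_L)$.

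**Theorem 3.** *For every $k$ and all sizes $L\ge R\ge1/\eta$,*

$$\left|\frac{\sqrt{\mathrm{Var}\,S_L}}{L}-\frac{\sqrt{\mathrm{Var}\,S_R}}{R}\right|\le C_kR^2(\eta R)^{-k}. \tag{12}$$

*Proof.* Let $D=R/8$, and consider a size $X$ between $R$ and $2R$. For each site $z$, let $V^z$ be the planar potential of the impurities within $D$ of $z$. Let $Y_z$ be the integral, over the unit cell at $z$, of the diagonal kernel of $\Pi f(\Pi V^z\Pi)\Pi$ on the plane.

By magnetic translation covariance, $Y_z$ is the same function of the surrounding impurities for every $z$. The variables $Y_z$ and $Y_{z'}$ are independent beyond distance $2D$. Since $4D<X$, the remaining covariances have their planar values. Hence $\mathrm{Var}\sum_zY_z=X^2\varsigma^2$, with $\varsigma$ independent of $X$.

To compare $\sum_zY_z$ with $S_X$, we use a finite propagation speed estimate. The planar function $|\Pi(x,y)|e^{|x-y|}$ is bounded and integrable in $y$. The kernel of $\Pi(V\Pi)^n$ is therefore at most $C^{n+1}e^{-|x-y|}$. Also $|V-V^z|(y)\le Ce^{|y-z|-D}$. Replacing $V$ by $V^z$ one factor at a time changes the diagonal kernel in the cell at $z$ by at most $nC^{n+1}e^{-D}$. The torus images contribute at most $C^{n+1}e^{-D}$.

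Summing the exponential series, the diagonal kernels of $\Pi e^{itH_X}\Pi$ and $\Pi e^{it\Pi V^z\Pi}\Pi$ differ in that cell by at most $Ce^{C|t|-D}$. By unitarity they also differ by at most $C$.

Now write $f(E)=\int\hat f(t)e^{iEt}dt$, where $|\hat f(t)|\le C_k(1+\eta|t|)^{-k}$ for every $k$. Use the first bound for $|t|\le D/2C$ and the second beyond. In every realization,

$$\Big|S_X-\sum_zY_z\Big|\le C_kX^2R(\eta R)^{-k}.$$

This proves Eq. (12) for $L\le2R$. In general, pass through the sizes $R,2R,4R,\dots$. The errors form a geometric series for $k\ge3$, and the cases $k<3$ follow because $\eta R\ge1$. ∎

**Corollary 2.**

*(a) If $\Sigma^2=\bar N^{\gamma+o(1)}$ as $L\to\infty$, with $\gamma>0$, uniformly over critical intervals with $\bar N\ge L$, then $\gamma=1$.*

*(b) Let $f_0$ be real, smooth and compactly supported. Suppose that, for some function $\Lambda$ and some $\gamma\ne1$,*

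$$\mathrm{Var}\,\mathrm{Tr}f_0(H_L/\theta)=L^2\Lambda(\theta)+(A+o(1))(\theta L^2)^\gamma \tag{13}$$

*uniformly for $L^{-1}\le\theta\le L^{-1/\nu}$. Then $A=0$.*

*Proof.* Choose $R,L$ as in Eq. (9), and let $X$ denote either size.

For (a), put $\eta=\theta^{1+\epsilon}$ with $0<\epsilon<a-1$. Let $f$ be even, of resolution $\eta$, equal to $1$ on $[-\theta,\theta]$, and decreasing to $0$ on $[\theta,\theta+\eta]$. Then $S_X$ is an average of the counts $N([-t,t])$ over $t\in[\theta,\theta+\eta]$.

The difference $N([-t,t])-N([-\theta,\theta])$ is a signed sum of four counts over intervals of length between $\eta$ and $2\eta$. For example,

$$N\big((\theta,t]\big)=N\big((\theta-\eta,t]\big)-N\big((\theta-\eta,\theta]\big).$$

These intervals are critical and have $\bar N\asymp\eta X^2\gg X$. By hypothesis, their standard deviations are smaller than that of $N([-\theta,\theta])$ by the factor $\theta^{\epsilon\gamma/2+o(1)}$. Therefore

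$$X^{-2}\,\mathrm{Var}\,S_X=\theta^{\gamma+o(1)}X^{2\gamma-2}.$$

Since $\eta R$ is a positive power of $1/\theta$, Theorem 3 shows that the values at $X=R$ and $X=L$ differ by less than any power of $\theta$. This requires $\gamma=1$.

For (b), apply Theorem 3 with $\eta=\theta$. The term $\Lambda(\theta)$ cancels, so

$$\theta^\gamma\big[(A+o(1))L^{2\gamma-2}-(A+o(1))R^{2\gamma-2}\big]$$

is smaller than any power of $\theta$. For $\gamma\ne1$ and $A\ne0$ one of the two terms dominates, which is a contradiction. ∎

Equation (13) is the form in which a tail $s^{-2+\gamma}$ of the two-level function would appear on top of the linear term and of arbitrary extensive corrections. Part (b) excludes it as a law for the whole critical range.

Theorem 3 also addresses the question about $\gamma_1$. For resolutions above $L^{-1+\epsilon}$, the smoothed variance divided by $K$ depends on the window but, up to negligible errors, not on $K$. A fit $\bar N^{1.38}$ can therefore persist as $K$ grows only if its prefactor decreases as $K^{-0.38}$. With a fixed prefactor it is excluded by Corollary 2(a).

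We add an observation that is not part of the proofs. The simplest superlinear form compatible with Theorem 3 is $\chi\bar N+\chi'\bar N^2/K$. Matching it to the fit of Ref. 3, $e^{-3.5}\bar N^{1.38}$, at the end points $\bar N=60$ and $350$, with $K=1019$, gives $\chi\approx0.115$ and $\chi'\approx0.5$. The first number is close to the slope later measured in Ref. 7.

## 3. Conclusions

We have proved a gluing inequality for the hole probability, two-sided bounds on it, and the extensivity of the smoothed number variance at the center of the lowest Landau band. For any $\nu>1$, the only power laws that can hold across the critical range have $\alpha=0$ and $\gamma=1$. The exponents of Eq. (1) cannot do so, and a term $\bar N^{1-1/2\nu}$ cannot be kept as a correction to the smoothed variance. The fits of Ref. 3 for $s\le4$ and $\bar N\le60$ remain valid descriptions of their data, but they cannot extend over the critical range of large samples.

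We have not proved that scaling holds, or that the coefficient of the linear term in $\Sigma^2$ is positive. Without a scaling hypothesis, our results also leave open the limit in which $L\to\infty$ at fixed $\bar N$. The main remaining problem for the spacings is to close the gap between the two sides of Eq. (11) unconditionally.
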